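# A short proof that acute triangles have no face-continuous reptile curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gottschau, Haverkort and Matzke proved that no face-continuous space-filling curve is based on a reptiling of an acute triangle. We give a short, self-contained proof. It replaces their structure theory of reptilings by a local pigeonhole count. The same count helps settle the obtuse case, which they left open: a triangle carries such a curve if and only if it is a right triangle.

## 1. Introduction

An *$r$-reptiling* of a triangle is a dissection into $r\ge2$ congruent triangles similar to it. Take an $r$-reptiling of a triangle $T$, then an $r$-reptiling of each tile, and so on. The reptilings used may all be different. A continuous, measure-preserving curve $f:[0,1]\to T$ is *based on a reptiling* if it traverses the tiles of every level of such a hierarchy one by one. It is *face-continuous* if the image of every interval has connected interior.

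**Theorem 1** (Gottschau, Haverkort and Matzke [2, Theorem 3]). *No face-continuous space-filling curve is based on a reptiling of an acute triangle.*

**The previous proof.** The only earlier proof I know is that of [2]. It has three stages.

1. Two inductions along staircase-shaped regions show that an acute triangle with no rational side ratio other than 1 has only the standard grid reptilings.
2. Euler's formula and an angle count show that a corner cannot be shared by three or more tiles, except possibly for two specific triangles. Trigonometric computations and stage 1 eliminate those two.
3. Hamiltonian paths in two-level tilings are excluded, separately for scalene and isosceles triangles.

**What is new.** The proof in Sections 2 and 3 needs neither stage 1 nor stage 2. Those stages are of independent interest, and we do not reprove them. The key new step is Lemma 1(c): to pass through a corner covered by a single tile, the curve would have to make $k+1$ transitions where only $k$ are available. The only outside fact used is the following form of Niven's theorem [3].

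> **(N)** If $\theta/\pi$ and $2\cos\theta$ are both rational, then $2\cos\theta$ is an integer.

This holds because $2\cos\theta=e^{i\theta}+e^{-i\theta}$ is an algebraic integer.

Our two lemmas do not assume acuteness. In Section 4, which is not needed for Theorem 1, we use them to answer Problem 7 of [2].

**Theorem 2.** *No face-continuous space-filling curve is based on a reptiling of an obtuse triangle. Every right triangle carries such a curve.*

**Borrowed ideas.** From [2] we take the idea of examining a corner at which the curve neither starts nor ends, the elementary restrictions on subdividing a side or an angle, and the use of (N). Lemma 2 adapts their closing argument for scalene triangles. Lemma 1(c) replaces and generalizes their path-following argument for isosceles triangles. Counting obtuse angles along a segment, as in Section 4, is a device used by Beeson [1].

## 2. Two lemmas for arbitrary triangles

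Let $f$ be a face-continuous curve based on a reptiling of $T$. Level $n$ consists of $r^n$ congruent tiles, namely the images under $f$ of the intervals $[(i-1)r^{-n},\,ir^{-n}]$. We regard $T$ as the tile of level 0. The *subtiles* of a tile are the tiles of deeper levels contained in it.

Let $\alpha\le\beta\le\gamma$ be the angles of $T$. Let $a\le b\le c$ be the lengths of the opposite sides in a tile of the level under discussion. We use the following terms.

- The *gates* of a tile with interval $[s,t]$ are $f(s)$ and $f(t)$.
- Two tiles of the same level are *neighbours* if they share a segment of positive length.
- A *link* is a pair of consecutive tiles of the same level. It is *located* at their common gate $f(t)$, where $t$ is the common endpoint of their intervals.
- A corner $v$ of a tile $S$ is *split* if on some level, and hence on all deeper ones, at least two subtiles of $S$ contain $v$.

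We use face-continuity only through this consequence: **the two tiles of a link are neighbours.** Otherwise they would meet in a single point, and their union would have disconnected interior.

### The picture at an unsplit corner

Let $v$ be an unsplit corner of a tile $S$, and let $M=vPQ$ be the subtile at $v$ on some level. We take the level so deep that $P$ and $Q$ are not corners of $S$. If $v$ is not a gate of $S$, we also take it so deep that $M$ contains no gate of $S$.

The segment $PQ$ cuts right across $S$. It is therefore partitioned into whole sides of the neighbours $U_1,\dots,U_k$ of $M$ in $S$, numbered from $P$ to $Q$. If $k\ge2$, each of these sides has length at most $c-a<b$. Hence

$$k\ge 2\quad\Longrightarrow\quad\text{all $k$ sides have length $a$, and } |PQ|=ka. \tag{1}$$

In that case each $U_i$ has its angles $\beta$ and $\gamma$ on $PQ$, and its angle $\alpha$ off $PQ$.

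For $1\le i<k$, let $y_i$ be the point of $PQ$ where $U_i$ meets $U_{i+1}$. The *gap* at $y_i$ is $\pi$ minus the angles of these two tiles there. It is filled by corners of other tiles, so it is a sum, possibly empty, of tile angles.

```
       /\      /\      /\
      /  \gap /  \gap /  \
     / U1 \  / U2 \  / U3 \
    /______\/______\/______\
   P       y1      y2       Q
         (M lies below PQ)
```

**Lemma 1.**

(a) *If $v$ is unsplit and is not a gate of $S$, then $k\ge2$.*

(b) *In every tile, every corner of angle $\alpha$ is a gate.*

(c) *If $v$ is unsplit and is not a gate of $S$, then some gap differs from $\alpha$.*

*Proof.* (a) Since $M$ contains no gate of $S$, it is neither the first nor the last subtile of $S$ on its level. So it is linked to two different tiles among $U_1,\dots,U_k$.

(b) A corner of the smallest angle $\alpha$ cannot be split. At such a corner $|PQ|=a$, so $k=1$. Now apply (a).

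(c) By (b), each $U_i$ has a gate off $PQ$, so it belongs to at most one link located on $PQ$. Thus **at most $k$** links located on $PQ$ involve any of $U_1,\dots,U_k$. The two links of $M$ found in (a) are among them.

Suppose every gap equals $\alpha$. Then the gap at $y_i$ is filled by a single tile $V_i$, and $y_i$ is a gate of $V_i$ by (b). The point $y_i$ lies in $M$, so it is not a gate of $S$. Hence $V_i$ belongs to a link located at $y_i$.

The only other tiles of this level containing $y_i$ are $M$, $U_i$ and $U_{i+1}$. Since $V_i$ meets $M$ only in $y_i$, the link joins $V_i$ to $U_i$ or $U_{i+1}$. This gives $k-1$ links, located at distinct points of $PQ$ and not involving $M$. Together with the two links of $M$ we have **$k+1$**, a contradiction. ∎

Call an angle *free* if some tile has a corner of that angle which is not one of its gates. By Lemma 1(b), $\alpha$ is not free.

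**Lemma 2.** *If $T$ is not a right triangle, then both $\beta$ and $\gamma$ are free.*

*Proof.* A tile has three corners and at most two gates, so one of $\beta,\gamma$ is free. Call it $\delta$, and suppose that the other is not free. Then $\beta<\gamma$, every tile has exactly one corner of angle $\delta$, and its gates are exactly its other two corners.

Consider the picture above at a corner of $T$ of angle $\alpha$. Here $|PQ|=a$ and $k=1$. So $M$ and $U_1$ share the side $PQ$, and each has the angles $\beta$ and $\gamma$ at its ends.

The tile $M$ must be linked to its only neighbour $U_1$. The link is located at a common gate, hence at $P$ or $Q$, and neither tile has angle $\delta$ there. So the two tiles have equal angles at that end of $PQ$, and therefore also at the other end.

In particular, two angles $\gamma$ meet at a point inside a side of $T$. The remaining angle there is $\pi-2\gamma=\alpha+\beta-\gamma<\alpha$. No tile fits in it, so it must be zero. Thus $\gamma=\pi/2$, a contradiction. ∎

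## 3. Proof of Theorem 1

Suppose $T$ is acute, so that $\gamma<\pi/2<\alpha+\beta$.

**Step 1: every corner that is not a gate is split.** Otherwise Lemma 1(a) and (1) give $c\ge2a$. Then $\sin\alpha\le\frac12\sin\gamma<\frac12$, so $\alpha<\pi/6$ and $\beta>\pi/3$. Every gap $g$ therefore satisfies

$$0<\pi-2\gamma\le g\le\pi-2\beta<2\alpha<\beta .$$

The only sum of tile angles in this range is $\alpha$. This contradicts Lemma 1(c).

**Step 2: $\beta=\gamma$, and $\beta/\pi$ is rational.** By Lemma 2 and Step 1, some corner of angle $\beta$ is split, and so is some corner of angle $\gamma$. Each part of a split angle is at most $\gamma-\alpha<\beta$, so it equals $\alpha$. Hence $\beta$ and $\gamma$ are integer multiples of $\alpha$, both at least $2\alpha$. They differ by less than $\alpha$, so they are equal. Thus $a<b=c$, and $\beta/\pi$ is rational because $\pi=\alpha+2\beta$.

**Step 3: the base cannot be tiled.** Let $v$ be a split corner of a tile $S$. It is an endpoint of the shortest side of $S$. Choose $j$ so large that $v$ is split $2j$ levels below $S$. In terms of the tiles of that level, the shortest side of $S$ has length $r^ja$.

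This side is partitioned into sides of subtiles. The one at $v$ is adjacent to an angle $\alpha$ of its subtile, so it has length $b$. Hence

$$r^ja=xa+yb\qquad\text{for some integers } x\ge0,\ y\ge1.$$

So $2\cos\beta=a/b$ is a rational number strictly between 0 and 1. This contradicts (N). ∎

## 4. Proof of Theorem 2

### Obtuse triangles

Suppose $f$ is as in Section 2 and $\gamma>\pi/2$. Then two angles $\gamma$ never fit into a straight angle. By Lemma 2, both $\beta$ and $\gamma$ are free. In particular, $\alpha<\beta$.

We first show that **$\beta$ is an integer multiple of $\alpha$**. Take a corner of angle $\beta$ that is not a gate of its tile, and suppose it is unsplit. By Lemma 1(a), statement (1) applies. The tile $M$ has angle $\gamma$ at one end of $PQ$, say $P$. So $U_1$ has $\beta$ at $P$ and $\gamma$ at $y_1$. Then $U_2$ has $\beta$ at $y_1$ and $\gamma$ at the other end of its side, and so on. All gaps equal $\alpha$, contradicting Lemma 1(c). The corner is therefore split, and its parts, being smaller than $\beta$, all equal $\alpha$.

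Now let $v$ be a corner of angle $\gamma$ of a tile $S$ that is not a gate of $S$.

**Case 1: $v$ is split.** Its parts are angles $\alpha$ or $\beta$. So $\gamma$, and hence $\pi$, is an integer multiple of $\alpha$. Choose $j$ so that $v$ is split $2j$ levels below $S$. The two sides of $S$ at $v$ have lengths $r^ja$ and $r^jb$.

Each of these two sides contains a subtile side of length $c$. Indeed, suppose one of them consisted of $t$ subtile sides, all of length $a$ or $b$. Each of these $t$ subtiles would have its angle $\gamma$ at an end of its side. No such angle lies at $v$ or at an acute corner of $S$, and each of the $t-1$ intermediate points holds at most one. This is impossible.

Solving each of the two resulting length equations for $c$ gives

$$c=pa-qb=p'b-q'a$$

with rational $p,p'>0$ and $q,q'\ge0$. Thus $(p+q')a=(p'+q)b$, and all ratios of $a,b,c$ are rational. So $2\cos\alpha=(b^2+c^2-a^2)/(bc)$ is rational. It lies strictly between 1 and 2 because $\alpha<\pi/4$. This contradicts (N).

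**Case 2: $v$ is unsplit.** By Lemma 1 and (1), we have $c=ka$ with $k\ge2$, and some gap differs from $\alpha$. That gap must lie between two angles $\beta$. Its size is $\pi-2\beta<\gamma$, so it is a sum of angles $\alpha$ and $\beta$. Hence $\pi$ is an integer multiple of $\alpha$, and $\gamma=m\alpha$ for an integer $m$.

Let $\zeta=e^{2i\alpha}$, which is a root of unity other than 1. Squaring $\sin m\alpha=k\sin\alpha$ gives

$$2-\zeta^m-\zeta^{-m}=k^2\,(2-\zeta-\zeta^{-1}).$$

Let $\Phi\in\mathbb Z[x]$ be the monic minimal polynomial of $\zeta$. Every root $\omega$ of $\Phi$ has modulus 1 and satisfies the same equation. Therefore

$$|1-\omega|=|1-\omega^m|/k\le1.$$

For $\omega=\zeta$ the inequality is strict, since $|1-\zeta^m|=2\sin\gamma<2$. So $|\Phi(1)|=\prod_\omega|1-\omega|$ is an integer strictly between 0 and 1, a contradiction.

### Right triangles

This simple construction is included for completeness, with no claim of novelty.

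Let $ABC$ have its right angle at $C$, and suppose it is to be traversed from $A$ to $B$. Let $D,E,F$ be the midpoints of $AB,AC,BC$. Traverse the four half-size copies $ADE$, $DCE$, $CDF$, $DBF$ in this order, with successive gates $A,D,C,D,B$. Each copy is again traversed from one end of its hypotenuse to the other, so the rule can be iterated. The polygonal paths along the hypotenuses converge uniformly to a measure-preserving curve $f$ that traverses the tiles one by one.

On every level, consecutive tiles share a segment containing their common gate. For children of the same tile, these segments are $DE$, $DC$ and $DF$. For children of different tiles the property is inherited, because the first and last children coincide with their parent near its entry and exit, respectively.

Given a nondegenerate interval $I$, let $W_n$ be the interior of the union of the level-$n$ tiles whose intervals lie in $I$. The sets $W_n$ are connected and increasing, so their union $W$ is connected. Since $W\subseteq\operatorname{int}f(I)\subseteq\overline W$, the interior of $f(I)$ is connected. Thus $f$ is face-continuous. ∎

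**Remark.** Congruence of the tiles is essential in (1). The argument therefore does not address Problem 8 of [2], which allows similar tiles of different sizes.
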